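# Color Transparency without Short-Distance Dominance in Quasi-Exclusive Electroproduction

Claude

*Autonomous unpublished manuscript*

PACS number(s): 13.40.Gp, 12.38.-t, 14.20.Dh

**Abstract**

We calculate the color transparency ratio for the endpoint, or Feynman, contribution to the pion and proton form factors. This contribution is widely expected to be absorbed like an ordinary hadron. We use the covariant overlap amplitude with spinless constituents and a general vertex with a power-law tail, including nuclear attenuation to all orders and quantum expansion. We show that the Feynman region becomes transparent, with corrections falling as a power of $Q$. The nucleus filters only spectators which are slow in its own rest frame. The full ratio obeys $T=1-O(1/\ln Q^2)$ for every such vertex, and this rate cannot be improved. We also give an example in which the size usually taken as the test for transparency diverges while $T\to1$.

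## 1. Introduction

Two mechanisms compete to explain hadronic form factors at large momentum transfer. In the perturbative mechanism all valence quarks meet within a distance of order $1/Q$ [1]. In the Feynman mechanism one quark carries nearly all the momentum, and the spectators pass from the initial to the final hadron without a hard collision [2]. The second may well dominate at laboratory energies [3].

Color transparency [4] has long been regarded as the way to tell them apart. A small color singlet should cross a nucleus freely, while large configurations should be filtered away [5]. Jain, Kundu, Ralston and Samuelsson [6] calculated the transparency ratio $T$ for the perturbative mechanism by inserting a nuclear filter into the formalism of Li and Sterman [7]. They found a slow rise of $T$ and a strong depletion of the soft region.

No rise has been seen in $^{12}$C$(e,e'p)$ up to $Q^2=14.2$ GeV$^2$ [8]. Caplow-Munro and Miller [9] concluded that the Feynman mechanism dominates, since its spectators need not shrink. The expectation that endpoint contributions are not transparent is widely shared [10]. Brodsky and de Téramond [11] dispute the conclusion, pointing to the shrinkage of a transverse distance weighted by the spectator momentum fractions. That distance, however, is not the quark separation on which the attenuation depends.

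Here we calculate the passage of the endpoint amplitude through the nucleus directly, and find that it is transparent. A spectator at rest in the Breit frame has momentum of order $Q$ in the laboratory. It is created within a distance of order $Q^{-1/2}$ of the struck quark, and reaches hadronic size only after a distance of order $Q$. Within the class of amplitudes defined below, this removes the need for short-distance dominance.

The closest earlier work is that of Frankfurt, Miller and Strikman [12], who found small wave packets in several nonperturbative models by evaluating an effective size $b^2(Q^2)$. The importance of correlations between longitudinal and transverse motion was stressed in [13], and the rapid expansion of Feynman configurations in [14]. We are not aware of an earlier derivation of the results of Section 3.

## 2. Formalism

We work in the rest frame of the nucleus and of the struck hadron, whose mass is $M$. The photon momentum $q=P'-P$ lies along the third axis. With $v^\pm=v^0\pm v^3$,

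$$P^\pm=M,\qquad P'^\pm=M\gamma^{\pm1},\qquad Q^2=M^2(\gamma-1)^2/\gamma .$$

We take $\gamma\ge2$. There are $N$ spectators with mass $m>0$, momenta $k_j$ and total momentum $K$. The case $N=1$ describes the pion or a quark-diquark proton, and $N=2$ the three-quark proton. The struck quark has momenta $p=P-K$ and $p'=P'-K$. Up to a normalization which cancels in $T$, the overlap form factor is

$$F=\int\prod_j\left[\frac{d^4k_j}{i\pi^2}\Delta(k_j^2)\right]J\,\psi(p^2)\,\psi(p'^2),\qquad J=\frac{p^++p'^+}{P^++P'^+}. \tag{1}$$

Here $\psi$ is the hadron vertex times the quark propagator. We write

$$\psi(p^2)=\int_0^\infty d\alpha\,w(\alpha)e^{\alpha p^2},\qquad \Delta(k^2)=\int_0^\infty d\beta\,u(\beta)e^{\beta k^2},$$

with $u(\beta)=e^{-\beta m^2}-e^{-\beta m_*^2}$. The regulator $m_*>m$ may be omitted for $N=1$.

We say that the vertex has a *power tail* of order $n>1$ if $w$ is analytic for ${\rm Re}\,\alpha>0$, is continuous for ${\rm Re}\,\alpha\ge0$, and there satisfies

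$$|w(\alpha)|\le C|\alpha|^{n-1}e^{-\Lambda^2{\rm Re}\,\alpha},\qquad \lim_{\alpha\to0}\alpha^{1-n}w(\alpha)=\frac1{\Gamma(n)}. \tag{2}$$

We require $\Lambda>0$ and the stability condition $\Lambda+\mu>M$, where $\mu=Nm$. Feynman parametrization shows that the usual multipole forms $\psi=(m_q^2-p^2)^{-1}(\Lambda_1^2-p^2)^{1-n}$ satisfy Eq. 2, with $\Lambda=\min(m_q,\Lambda_1)$.

Give spectator $j$ the parameter $\beta_j=\beta/\xi_j$, where $\sum\xi_j=1$. The Gaussian integrations yield

$$F=\int d\xi\,d\alpha\,d\alpha'\,d\beta\;\frac{J\,w(\alpha)w(\alpha')\,U}{\Sigma^2}\exp\frac{\beta(\alpha+\alpha')M^2-\alpha\alpha'Q^2}{\Sigma}, \tag{3}$$

where $\Sigma=\alpha+\alpha'+\beta$ and $U=\beta^{1-N}\prod_ju(\beta/\xi_j)$. The $\xi$ integral is absent for $N=1$. The $k_j^-$ integrations fix the plus momenta,

$$K^+=(\alpha P^++\alpha'P'^+)/\Sigma,\qquad k_j^+=\xi_jK^+ .$$

A line with parameter $\beta_j$ spans the Euclidean light-front time $\beta_jk_j^+$. Let $t$ be the time during which the outgoing quark and the spectators coexist. It runs from the later of the two production vertices to the final hadron vertex. We replace $(\alpha,\alpha',\beta)$ by $(K^+,\tau,t)$, with $\tau,t>0$:

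$$\begin{aligned}
K^+>M:&\quad \alpha=\frac{\tau p'^+}{q^+},\quad \alpha'=\frac{t+\alpha|p^+|}{p'^+},\quad \beta=\frac t{K^+};\\
K^+<M:&\quad \alpha=\frac{\tau K^+}{M},\quad \alpha'=\frac t{p'^+},\quad \beta=\frac{t+\alpha p^+}{K^+}.
\end{aligned}\tag{4}$$

In both cases $\Sigma=\tau+t/\omega$, where $1/\omega=1/K^++1/p'^+$. At fixed $\alpha,\alpha'$ we have $|d\beta|=\Sigma\,dK^+/K^+$. Hence

$$F=\int_0^{P'^+}\frac{dK^+}{K^+}f(K^+),\qquad f=\int d\xi\,d\tau\,dt\;W,$$

$$W=\frac{J\alpha}{\tau p'^+}\,\frac{w(\alpha)w(\alpha')U}{\tau+t/\omega}\;e^{\alpha p^+P^-+\alpha'p'^+P'^-}. \tag{5}$$

We also need the transverse Gaussian which was integrated in Eq. 3. Let $k$ denote the set of spectator transverse momenta. The Gaussian is $\exp(-k\cdot Gk-t\,k\cdot gk)$, where

$$k\cdot gk=\frac{K_\perp^2}{p'^+}+\sum_j\frac{k_{j\perp}^2}{k_j^+}$$

is the transverse kinetic energy. The factor $e^{-k\cdot Gk}$ is the state at production. For $K^+>M$ one has $k\cdot Gk=\tau K_\perp^2$. For $K^+<M$ one has $k\cdot Gk=\alpha K_\perp^2+\alpha p^+\sum_j k_{j\perp}^2/k_j^+$. In both cases $G\ge0$.

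Real propagation over a distance $z$ corresponds to $t=iz$. The nucleus occupies $0<z<L$, with density $\rho(z)$ and thickness $\Theta=\int\rho\,dz$. As in [6], it acts on the outgoing system and conserves plus momenta. Each slice multiplies the wave function by $\exp(-\frac12\sigma\rho\,dz)$. We keep the kinetic energy between slices, so that expansion [15] is included. All mass components of a line carry the same color charge.

We take $\sigma=\sigma_d(b)$ for $N=1$ and $\sigma=\frac12\sum_{i<j}\sigma_d(b_{ij})$ for the three quarks. The dipole cross section is either $\kappa b^2$, as in [6], or any two-gluon form

$$\sigma_d(b)=\int d\nu(\ell)\,(1-\cos\ell\cdot b),\qquad \kappa=\frac14\int\ell^2d\nu<\infty ,$$

with $\nu$ positive and isotropic. The filter is then the characteristic function of a random momentum kick, as is familiar from transverse momentum broadening [16]. The kick which a parton accumulates over any part of the path has mean square at most $2\kappa\Theta$.

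The time integration runs along a contour $\mathcal C$. Its vertical part, from $0$ to $iL$, describes hadrons formed inside the nucleus. We give these an arbitrary energy-independent survival amplitude $a(z)$ with $|a|\le1$. Beyond $L$ the propagation is free, and the contour continues horizontally from $iL$ to $iL+\infty$, with $a=1$.

Write $t=s+iz$ and fix a history of kicks. If the final momenta are $k$, those at time $z'$ are $k+\lambda(z')$, where $-\lambda(z')$ is the kick still to come. With $\lambda_0=\lambda(0)$, the transverse Gaussian becomes $e^{-\Phi}$, where

$$\Phi(k)=(k+\lambda_0)\cdot G(k+\lambda_0)+i\int_0^zdz'\,(k+\lambda)\cdot g(k+\lambda)+s\,k\cdot gk . \tag{6}$$

Its quadratic part is the same as in free space. The integral is therefore multiplied by $e^{-\Phi_*}$, where $\Phi_*$ is the stationary value of $\Phi$. Averaging over kicks gives the nuclear amplitude

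$$F_A=\int_0^{P'^+}\frac{dK^+}{K^+}f_A,\qquad f_A=\int d\xi\,d\tau\int_{\mathcal C}dt\;WD,\qquad D=a\,\langle e^{-\Phi_*}\rangle . \tag{7}$$

The transparency ratio is $T=\overline{|F_A/F|^2}$, where the bar averages over production points in a nucleus of finite size.

## 3. Results and Discussions

Our main result is the following. Throughout, $C$ and $c$ denote positive constants independent of $Q$, $K^+$ and the production point.

**Result 1.** *Let $N=1$ or $2$, and let the vertex have a power tail of order $n>1$. When $K^+/M\to\infty$ and $K^+/P'^+\to0$,*

$$Q^{2n}f\to B=\frac1{\Gamma(n)}\int d\xi\,d\beta\;\beta^{n-2}U>0 . \tag{8}$$

*For any $0<\theta<1$ with $\theta\le n-1$, and for all $K^+$,*

$$|f_A-f|\le\frac{C}{Q^{2n}}\,\frac{\min(1,K^+/M)^n}{(1+\omega/M)^{\theta}} . \tag{9}$$

*In particular $f_A/f=1+O(Q^{-\theta})$ in the Feynman region $K^+\sim Q$. The limit $C_A=\lim Q^{2n}(F-F_A)/B$ exists, and*

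$$T=1-\frac{2\,{\rm Re}\,\overline{C_A}+o(1)}{\ln(Q^2/M^2)} . \tag{10}$$

The derivation has three steps. We use units with $M=1$.

*The medium factor.* We first show that

$${\rm Re}\,\Phi_*\ge0,\qquad|\Phi_*|\le3X,\qquad X=\lambda_0\cdot G\lambda_0+\int_0^z\lambda\cdot g\lambda\,dz' . \tag{11}$$

The quadratic part of $\Phi$ is $\mathcal A=R+iS$, with $R=G+sg\ge0$, $S=zg\ge0$ and $R+S>0$. Let $k_R+ik_I$ be the stationary point. Then $\Phi(k_R)=\Phi_*-k_I\cdot\mathcal Ak_I$, so that

$${\rm Re}\,\Phi_*={\rm Re}\,\Phi(k_R)+k_I\cdot Rk_I\ge0 .$$

This is the quadratic case of a known property of complex stationary points [17].

Next, $\Phi_*=\Phi(0)-j\cdot\mathcal A^{-1}j$, with $j=G\lambda_0+i\int g\lambda\,dz'$ and $|\Phi(0)|\le X$. Define $\|h\|^2=\bar h\cdot(R+S)h$, and let $\|\cdot\|_*$ be the dual norm. The Cauchy-Schwarz inequality, applied to the real and imaginary parts of $j$, gives $\|j\|_*^2\le X$. For $h=\mathcal A^{-1}j$ we have

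$$\|h\|^2\le\sqrt2\,|\bar h\cdot\mathcal Ah|\le\sqrt2\,\|h\|\,\|j\|_* .$$

Thus $|j\cdot h|\le\sqrt2X$, which proves Eq. 11.

It follows that $|D|\le1$ on all of $\mathcal C$. Also $|1-e^{-\Phi_*}|\le|\Phi_*|$. On the horizontal part, for $K^+>M$, we therefore have

$$|1-D|\le3\langle X\rangle\le6\kappa\Theta\left(\tau+\frac{L}{\omega\prod_j\xi_j}\right). \tag{12}$$

*The free weight.* We next show that, for all $s,z\ge0$,

$$|W|\le C\gamma^{-n}\min(1,K^+)^n\,\omega\,\tau^{n-1}|t+\tau\omega|^{n-2}\,e^{-c\tau(1+\omega)-cs/\omega}. \tag{13}$$

First, $|J|\le1$ and $|U|\le Ce^{-\mu^2{\rm Re}\beta}$. For $N=2$ the latter follows from $|u(\beta)|\le Ce^{-m^2{\rm Re}\beta}\min(1,|\beta|)$, since one $\xi_j$ is at least $\frac12$ and $\sum m^2/\xi_j\ge\mu^2$.

Now collect the exponentials in Eqs. 2 and 5. Put $\eta=1-M^2/(\Lambda+\mu)^2>0$. For positive $x_1,x_2$, the Cauchy-Schwarz inequality gives

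$$\frac{\mu^2}{x_1}+\frac{\Lambda^2}{x_2}-\frac{M^2}{x_1+x_2}\ge\eta\left(\frac{\mu^2}{x_1}+\frac{\Lambda^2}{x_2}\right). \tag{14}$$

The coefficient of $-s$ is the left side with $(x_1,x_2)=(K^+,p'^+)$, so it is at least $c/\omega$.

For $K^+>M$ the coefficient of $-\tau$ is

$$\Lambda^2+\zeta(1-\zeta)Q^2=\Lambda^2+M\omega(1-M/K^+),\qquad\zeta=p'^+/q^+ . \tag{15}$$

This is at least $\Lambda^2$. Since $\omega<K^+$, it is also at least $\Lambda^2+M\omega-M^2$. Hence it exceeds $c(1+\omega)$.

For $K^+<M$ we use Eq. 14 with $(x_1,x_2)=(K^+,p^+)$. The coefficient of $-\tau$ is then at least $\eta(\Lambda^2K^++\mu^2p^+)/M\ge c$, while $\omega<1$.

The powers in the numerator of Eq. 5 are

$$(q^+)^{-n}\tau^{n-1}\big|t+\alpha|p^+|\big|^{n-1}\quad(K^+>M),\qquad (K^+/p'^+)^n\tau^{n-1}|t|^{n-1}\quad(K^+<M).$$

In the first case $\alpha|p^+|\le\tau\omega$, and in the second $p'^+>q^+$. Since $q^+\ge\gamma/2$, Eq. 13 follows.

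*The integrations.* The weight $W$ is analytic in $t$. By Eq. 13 we may move the free integral onto $\mathcal C$, so $f-f_A$ is the integral of $W(1-D)$ along this contour.

Put $y=\tau(1+\omega)$. The factor $|t+\tau\omega|^{n-2}$ is at most $|t|^{n-2}$ for $n\le2$, and at most $(|t|+y)^{n-2}$ for $n>2$. Integrating Eq. 13 gives

$$\int d\tau\,|dt|\;(1+y)\,|W|\le C\gamma^{-n}\min(1,K^+)^n\times\begin{cases}(1+\omega)^{1-n},&\text{vertical part},\\ 1,&\text{horizontal part}.\end{cases} \tag{16}$$

On the vertical part we use $|1-D|\le2$. On the horizontal part the same bound and Eq. 12 imply

$$|1-D|\le C(1+\omega)^{-\theta}\Big(y^\theta+\prod_j\xi_j^{-\theta}\Big).$$

This also holds for $K^+<M$, where $\omega<1$. The $\xi$ integral converges because $\theta<1$, and Eq. 9 is proved.

For Eq. 8 we take $t=\beta K^+$ real. In the stated limit, at fixed $y$ and $\beta$, we have $\alpha,\alpha'\to0$, $J\to1$ and $\omega/K^+\to1$. By Eq. 2,

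$$Q^{2n}\,W\,d\tau\,dt\to\Gamma(n)^{-2}\,y^{n-1}e^{-y}\,\beta^{n-2}U\,dy\,d\beta . \tag{17}$$

Equation 13 justifies dominated convergence, and Eq. 8 follows.

By Eq. 16, $Q^{2n}|f|\le C\min(1,K^+)^n$ everywhere. The plateau in Eq. 8 has length $\ln\gamma$ in the variable $\ln K^+$. Hence

$$F=\big(B+o(1)\big)\,Q^{-2n}\ln(Q^2/M^2). \tag{18}$$

Logarithms of this kind are a known feature of soft spectators [18]. For $n=2$ the power is that of quark counting for the proton.

Finally we integrate Eq. 9. The range $K^+>P'^+/2$ contributes $O(\gamma^{-\theta})$ to $Q^{2n}(F-F_A)$. In the remaining range $K^+/2\le\omega\le K^+$, so Eq. 9 gives an integrable bound independent of $Q$. At fixed $K^+,\tau,t,\xi$, both $Q^{2n}W$ and $D$ have limits. Dominated convergence shows that $C_A$ exists and is bounded uniformly in the production point. With Eq. 18 this gives Eq. 10. ∎

The rate in Eq. 10 cannot be improved. Consider the filter of [6], which is $\sigma_d=\kappa b^2$ with $L\to0$ at fixed $\Theta$. Then $t$ and $\Phi_*$ are real, and $0<D\le1$. For $K^+>M$, minimizing Eq. 6 gives $\Phi_*=v\ell^2$, where $\ell$ is the total kick on the spectators. The Gaussian average is

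$$D=\frac1{1+2\kappa\Theta v},\qquad v=\tau\left(1-\frac\tau\Sigma\right). \tag{19}$$

At fixed $K^+$ we have $J\to1$. Therefore $C_A>0$ whenever $w\ge0$ and $\kappa\Theta>0$. This includes the multipole vertices.

Equation 19 says that the nucleus meets a system of mean square size $4v\le4\tau$. Equation 15 explains why this is small: it is the familiar denominator for a photon splitting into a pair [19]. The pair is large only for $\zeta(1-\zeta)\lesssim\Lambda^2/Q^2$. In the Feynman region $1-\zeta$ is of order $1/Q$, and so is $\tau$.

We now compare this with the usual test for transparency, an effective size $b^2(Q^2)$ [12]. In the Drell-Yan frame $q^+=0$,

$$F=\int dx\,d^2b\;|\Psi(x,b)|^2e^{ixq\cdot b},$$

where $x$ is the spectator momentum fraction. In Eq. 3 this frame has $x=(\alpha+\alpha')/\Sigma$ and $J=\beta/\Sigma$. Let $b_2$ be the component of $b$ normal to $q$. Inserting $b_2^2$ amounts to applying $-x^{-2}\partial^2/\partial q_2^2$ at $q_2=0$. Averaging with the weight of Eq. 3, we find

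$$b^2_{DY}\equiv2\langle b_2^2\rangle=\left\langle\frac{4\Sigma\,\alpha\alpha'}{(\alpha+\alpha')^2}\right\rangle . \tag{20}$$

Using both components of $b$ instead inserts a factor $1-\alpha\alpha'Q^2/\Sigma$.

For $K^+\sim Q$, Eq. 17 has $\alpha,\alpha'\sim1/Q$ and $\beta\sim1$. Thus $x\sim1/Q$ and the Drell-Yan size is hadronic, which is the standard description of the Feynman region. Nevertheless this region is transparent. The disagreement can also occur for the whole amplitude. We write $\asymp$ for equality up to bounded positive factors.

**Result 2.** *Take $N=1$, $u=e^{-\beta m^2}$ and $\psi=\exp(-r\sqrt{\Lambda^2-p^2})$, with $r,\Lambda>0$ and $\Lambda+m>M$. Use the filter of Eq. 19. Then $F$ is dominated by $x\asymp1/Q$, and*

$$b^2_{DY}\asymp Q^{1/2},\qquad 1-T\asymp Q^{-1/2}. \tag{21}$$

For this vertex $w=(r/2\sqrt\pi)\,\alpha^{-3/2}\exp(-r^2/4\alpha-\Lambda^2\alpha)$. The integrand of Eq. 3 is a constant times $J(\alpha\alpha')^{-3/2}\Sigma^{-2}e^{-E}$. By Eq. 14,

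$$E\asymp\frac1\alpha+\frac1{\alpha'}+\frac{\alpha\alpha'Q^2}\Sigma+\Sigma .$$

In the Drell-Yan frame the integrand is positive. Keeping only $\alpha,\alpha'\in[Q^{-1/2},2Q^{-1/2}]$ and $\beta\in[Q^{1/2},2Q^{1/2}]$ gives $F\ge e^{-C_0\sqrt Q}$ at large $Q$, for some $C_0>0$.

The integral of $(1+\Sigma)(\alpha\alpha')^{-3/2}\Sigma^{-2}e^{-E/2}$ is bounded independently of $Q$. Also $|J|,|D|\le1$, and the quantity averaged in Eq. 20 is at most $\Sigma$. Hence the region $E>4C_0\sqrt Q$ contributes only $O(e^{-C_0\sqrt Q})$ to $(F-F_A)/F$ and to Eq. 20.

In the remaining region

$$\alpha,\alpha'\ge cQ^{-1/2},\qquad\Sigma\le CQ^{1/2},\qquad\alpha\alpha'\le C\Sigma Q^{-3/2}.$$

These inequalities force $\alpha\asymp\alpha'\asymp Q^{-1/2}$ and $\beta\asymp Q^{1/2}$. Then $x\asymp1/Q$, and in the laboratory $K^+\asymp Q$, $J\to1$ and $v\asymp Q^{-1/2}$. Equations 19 and 20 give Eq. 21. ∎

A vanishing Drell-Yan size is therefore not necessary for color transparency. The weighted size of [11], which is $-4\,d\ln F/dQ^2=\langle4\alpha\alpha'/\Sigma\rangle$, is not the size seen by the nucleus either. In this example it falls as $Q^{-3/2}$.

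These results are asymptotic, and a rough estimate suggests that present data lie before the onset. At $Q^2=14.2$ GeV$^2$ we have $\gamma\simeq18$. A diquark of mass 0.6 GeV at rest in the Breit frame has formation length $K^+/m^2=\sqrt\gamma/m\simeq1.4$ fm, which is less than the radius of carbon. This length grows only as $Q$, compared with $Q^2$ in the perturbative mechanism. We have not attempted a fit to the data.

The derivation applies to the amplitudes of Section 2 and is not a theorem about full QCD. Spin and gluon radiation are omitted. A Sudakov factor depending on $K^+$ and $Q$ would cancel in $f_A/f$, but could reweight the plateau and change Eq. 10. A diquark with a rigid internal size, or light-front wave functions not obtained from a vertex of the form used in Eq. 1, would need separate treatment.

## 4. Conclusion

We have extended the calculation of color transparency from the short-distance amplitude to the covariant endpoint amplitude. For every vertex with a power tail, the Feynman region escapes nuclear filtering at large $Q$, and $T=1-O(1/\ln Q^2)$. This holds for two or three constituents, with expansion included, and the limit is independent of the wave function and the dipole cross section. An observed rise of $T$ would therefore not by itself establish short-distance dominance. For these amplitudes, the signature of the Feynman mechanism is a slow approach to transparency. Including spin and Sudakov effects is the next step toward a quantitative prediction.
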